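\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[small]{titlesec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\yd}{y_{\textup{d}}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\poly}{\operatorname{poly}}

\title{\bf Parabolic optimal control problems with a binary switch:\\
Exact convexification, polynomial algorithms, and NP-hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that tracking problems for the heat equation with one binary switch can be solved to global optimality in polynomial time for a large class of combinatorial constraints, with no limit on the number of switchings. For pulses of equal length that are subject to counting constraints on time windows, we determine the convex envelope of the objective in continuous time and prove that Sum-Up Rounding turns each of its minimizers into a globally optimal control. In particular, the binary problem on an equidistant time grid is solved exactly by one linear program. For pulses of prescribed but different lengths, one minimum cut yields an $\varepsilon$-optimal control in function space. Polynomial solvability extends to semilinear equations if the horizon is short or the nonlinearity is weak. In contrast, we prove that the problem on an equidistant grid becomes NP-hard after adding a bound on the number of switchings, a minimum dwell time of two cells, or a second switch.
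\end{abstract}

\section{Introduction}

Optimal control problems with binary switches are usually treated by solving a continuous relaxation and rounding the result. Sum-Up Rounding~\cite{SBD12,HS13} and the Combinatorial Integral Approximation~\cite{SJK11,ZRS21} follow this pattern. They come with approximation guarantees, but in general they do not return an optimal binary control, even among the controls on the given grid. Methods that do certify optimality rely on enumeration. It is thus natural to ask for which switching constraints enumeration can be avoided, and whether some convex relaxation is exact.

In this paper, we study both questions for the problem
\begin{equation}\tag{P}\label{eq:P}
\left\{\quad
\begin{aligned}
\text{min}\quad & \tfrac12\|y-\yd\|_{L^2(Q)}^2+\tfrac\alpha2\|u-\tfrac12\|^2_{L^2(0,T)}\\
\text{s.t.}\quad & \partial_t y-\Delta y=u(t)\,\psi(x)\quad\text{in }Q:=\Omega\times(0,T),\\
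& y=0\ \text{ on }\partial\Omega\times(0,T),\qquad y(0)=y_0\ \text{ in }\Omega,\\
& u\in D.
\end{aligned}\right.
\end{equation}
Here $\Omega$ is a bounded Lipschitz domain of any dimension, $\psi\in H^{-1}(\Omega)$, $y_0\in L^2(\Omega)$, $\yd\in L^2(Q)$, and $\alpha\ge0$. The set $D$ consists of functions $u\colon(0,T)\to\{0,1\}$ with finitely many switchings.

Buchheim, Gr\"utering, and Meyer~\cite{partI,partII} describe the closed convex hull of $D$ by cutting planes, and Buchheim~\cite{B25} obtains small extended formulations. These results concern the feasible set. Since the objective is convex and not linear, a gap remains even if the convex hull of $D$ is known completely. In~\cite{partIII}, this gap is closed by branch-and-bound in function space. No polynomial bound on the running time is given there, and the reported times reach about 60 CPU hours for four switchings.

Our starting point is that the objective of~\eqref{eq:P} has a second, discrete convexity property. It is submodular if controls are compared by their \emph{primitives}. We obtain the following results.
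\begin{itemize}
\item[--] If the control consists of pulses of equal length, and the numbers of pulses in arbitrary time windows are bounded from above and below, then the convex envelope of the objective is its average over all thresholds of Sum-Up Rounding. The resulting convex problem has no gap, and rounding any of its minimizers gives a global optimum; see Section~\ref{sec:envelope}.
\item[--] On an equidistant grid, this covers \emph{all} binary controls, together with fixings, budgets, and maximum dwell times. The corresponding binary quadratic program is solved exactly in polynomial time; see Section~\ref{sec:finite}.
\item[--] For $n$ pulses of prescribed lengths with monotone linear constraints on the switching points, an $\varepsilon$-optimal control and a safe dual bound are obtained from one minimum cut of size polynomial in $n$ and $1/\varepsilon$; see Section~\ref{sec:cut}. Semilinear equations are treated in Section~\ref{sec:semi}.
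\item[--] The problem on an equidistant grid is NP-hard under a bound on the total variation and under a minimum dwell time, the two main constraints studied in~\cite{partIII}. This holds in one space dimension, although linear objectives are tractable for both constraints~\cite{B25}. It is also NP-hard for two switches without any constraints; see Section~\ref{sec:hard}.
\end{itemize}
For the constraints of~\cite{partIII}, the boundary is thus narrow. They can be handled in polynomial time if the pulse lengths are prescribed, while the optimal controls in our hard instances use only two different lengths. To our knowledge, no polynomial algorithm was known before even for the unconstrained problem on an equidistant grid. Our results are theoretical, and we report no experiments.

The discrete tools we use have a long history. That evenly spread configurations minimize convex repulsive interactions goes back to Hubbard~\cite{H78}. Rounding with a random threshold underlies Hajek's theory of multimodular functions~\cite{H85,AGH00}, which is equivalent to that of $L^\natural$-convex functions~\cite{M05}. A continuous counterpart is known in multimarginal optimal transport~\cite{CDD15,DLN22}, and a related tractable class of integer least squares problems appears in~\cite{MGC14}. Our network is of the type used in~\cite{I03,SF06}, with constraints handled as in~\cite{HN94}. What is new on the positive side is that parabolic tracking has this structure. In~\cite{BKM18}, submodularity is used for elliptic problems, but for the state and with respect to the pointwise order of the controls. Our hardness proof adapts a recursion from Sigma-Delta quantization~\cite{G03}; see also its use for polynomials with many real roots in~\cite{JN24}.

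\section{Preliminaries}

We first compute how two pulses interact in the objective and then introduce the switching constraints considered in this paper.

\subsection{Solution mapping}

Let $(\lambda_k,e_k)$ be the eigenpairs of the Dirichlet Laplacian, orthonormal in $L^2(\Omega)$. Put $\psi_k:=\langle\psi,e_k\rangle$ and $\|\psi\|_{-1}^2:=\sum_k\psi_k^2/\lambda_k$. The state belonging to $u$ is $Su=S0+Lu$, where
\[
(Lu)(t)=\sum_k\psi_k\,e_k\int_0^te^{-\lambda_k(t-s)}u(s)\dd s .
\]
For binary controls, the Tikhonov term equals $\alpha T/8$. We omit it and minimize
\[
F(u):=\tfrac12\|Su-\yd\|^2_{L^2(Q)}
=F(0)+\int_0^T g\,u\dd t+\tfrac12\int_0^T\!\!\int_0^TK(s,t)\,u(s)\,u(t)\dd s\dd t ,
\]
where $g=L^*(S0-\yd)$. The kernel $K$ is symmetric, and for $s\le t\le T$ we have
\begin{equation}\label{eq:kernel}
K(s,t)=\sum_k\psi_k^2\int_t^Te^{-\lambda_k(2r-s-t)}\dd r=\sum_ka_k(s)\,b_k(t)
\end{equation}
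with
\[
a_k(s):=\frac{\psi_k^2}{2\lambda_k}\,e^{\lambda_ks},\qquad
b_k(t):=e^{-\lambda_kt}-e^{-\lambda_k(2T-t)} .
\]
We set $b_k(t):=0$ for $t>T$. Then $a_k$ is nondecreasing, $b_k$ is nonincreasing, and both are nonnegative on $[0,\infty)$.

We have $0\le K\le\|\psi\|_{-1}^2$, and the Cauchy--Schwarz inequality gives $|g|\le\|\psi\|_{-1}\|S0-\yd\|_{L^2(Q)}$. For controls with values in $[0,1]$, it follows that
\begin{equation}\label{eq:lip}
|F(u)-F(v)|\le\Lambda\|u-v\|_{L^1(0,T)},\qquad
\Lambda:=\|\psi\|_{-1}\|S0-\yd\|_{L^2(Q)}+T\|\psi\|_{-1}^2 .
\end{equation}

\subsection{Interaction of pulses}

A \emph{pulse} of length $w>0$ starting at $s\ge0$ is the function $\chi_{[s,s+w)}$, restricted to $(0,T)$. Pulses starting at or after $T$ are thus void. Since $F$ is quadratic, pairwise disjoint pulses $\chi_1,\dots,\chi_n$ satisfy
\begin{equation}\label{eq:pairs}
F\Big(\sum_i\chi_i\Big)=F(0)+\sum_i\big(F(\chi_i)-F(0)\big)+\sum_{i<j}(L\chi_i,L\chi_j)_{L^2(Q)} .
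\end{equation}

\begin{lemma}\label{lem:product}
Let $w,w'>0$. There are continuous nonnegative functions $A_k,B_k$ on $[0,\infty)$ such that $A_k$ is nondecreasing, $B_k$ is nonincreasing and vanishes on $[T,\infty)$, and
\[
(L\chi_{[s,s+w)},L\chi_{[t,t+w')})_{L^2(Q)}=\sum_kA_k(s)\,B_k(t)\qquad\text{whenever }s+w\le t .
\]
\end{lemma}
\begin{proof}
Integrate~\eqref{eq:kernel} term by term and set $A_k(s):=\int_s^{s+w}a_k$ and $B_k(t):=\int_t^{t+w'}b_k$.
\end{proof}

Sections~\ref{sec:convex} and~\ref{sec:cut} use the state equation only through this lemma and~\eqref{eq:lip}. They thus apply to every coercive self-adjoint operator with compact resolvent in place of $-\Delta$.

\subsection{Classes of switching constraints}\label{sec:classes}

As in~\cite{partIII}, we write $D(\sigma)$ for the set of binary controls with at most $\sigma$ switchings, and $D(s)$ for the set of those whose consecutive switchings are at least $s$ apart. Our algorithms address the following two classes.

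For the first class, fix a pulse length $w>0$ and a closed set $G\subseteq[0,T]$ of possible start times. A \emph{window constraint} on a finite set $X\subseteq G$ has the form
\begin{equation}\label{eq:window}
l\le|X\cap(s,t]|\le r
\end{equation}
with $s,t\in\R$ and $l,r\in\Z$. Let $\WW$ be any family of such constraints that contains $0\le|X\cap(t-w,t]|\le1$ for all $t\in\R$, so that pulses may touch but not overlap. We call $X$ \emph{admissible} if it satisfies all constraints in $\WW$, and we define
\[
D(\WW):=\Big\{u_X:=\sum_{x\in X}\chi_{[x,x+w)}\ \colon X\text{ admissible}\Big\} .
\]

\begin{example}\label{ex:grid}
Let $w=h:=T/N$ and $G=\{0,h,\dots,T-h\}$. The functions $u_X$ are then all binary controls on the equidistant grid with $N$ cells, which we identify with vectors in $\{0,1\}^N$. Window constraints read $l\le u_i+\dots+u_j\le r$. They include maximum dwell times for both states of the switch as well as total and rolling energy budgets.\qed
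\end{example}

\begin{example}
For $G=[0,T]$, pulses may start at any time. We can allow at most $n$ pulses in total and at most one start in each window of length $w+s$. For $w\ge s$, the resulting controls belong to $D(2n)\cap D(s)$. A fixing $u(\tau)=c$, as used for branching in~\cite{partIII}, is the window constraint $|X\cap(\tau-w,\tau]|=c$.\qed
\end{example}

For the second class, fix rational lengths $w_1,\dots,w_n>0$. Given $0\le x_1\le\dots\le x_n$, let $u_x$ be the sum of $n$ pulses, where the $i$-th pulse has length $w_i$ and starts at $x_i+w_1+\dots+w_{i-1}$. Thus $x_i$ is the total idle time before the $i$-th pulse. A linear inequality is \emph{monotone} if it has at most one positive and at most one negative coefficient. For a nonempty rational polytope $P\subseteq\{0\le x_1\le\dots\le x_n\}$ given by monotone inequalities, we define
\[
D(P,w):=\{u_x\colon x\in P\} .
\]
These are linear switching point constraints in the sense of~\cite{partIII}. They include release dates, deadlines, and lower and upper bounds on the distance between any two switchings.

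\section{Exact convexification}\label{sec:convex}

In this section, we consider $D=D(\WW)$. We first treat the problem in continuous time and then turn to finite sets $G$.

\subsection{The convex envelope}\label{sec:envelope}

Let $\MM$ be the convex set of all nonnegative Borel measures $\mu$ on $\R$ that are concentrated on $G$ and satisfy $l\le\mu((s,t])\le r$ for every constraint~\eqref{eq:window} in $\WW$. These measures are finite, and $\MM$ contains the counting measure $\delta_X$ of each admissible set $X$. Put $c(x):=F(\chi_{[x,x+w)})-F(0)$ and
\[
\varphi(r):=\max_{m=0,1,2,\dots}\Big(mr-\tfrac12m(m+1)\Big),\qquad r\ge0 .
\]
The function $\varphi$ is convex, affine between consecutive integers, and equal to $\binom m2$ at each integer $m$. Our first observation is that the nonlinear part of $F$ only counts pairs of pulses in windows, with nonnegative weights.

\begin{lemma}\label{lem:windows}
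There is a nonnegative measure $\nu$ on $\R^2$, a countable sum of finite measures, such that the convex functional
\begin{equation}\label{eq:Fhat}
\widehat F(\mu):=F(0)+\int_Gc\dd\mu+\int_{\R^2}\varphi\big(\mu((s,t])\big)\dd\nu(s,t)
\end{equation}
satisfies $\widehat F(\delta_X)=F(u_X)$ for all admissible $X$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:product} with $w'=w$. Let $\alpha_k$ be the Stieltjes measure of $A_k$ on $[0,T]$ plus an atom of mass $A_k(0)$ at $-1$, and let $\beta_k$ be the Stieltjes measure of $-B_k$ on $[0,T]$. For $x\in[0,T]$, we then have $A_k(x)=\alpha_k((-\infty,x))$ and $B_k(x)=\beta_k([x,\infty))$. With $\nu:=\sum_k\alpha_k\otimes\beta_k$, any two points $x<x'$ of $X$ satisfy
\[
(L\chi_{[x,x+w)},L\chi_{[x',x'+w)})_{L^2(Q)}=\nu\big(\{(s,t)\colon x,x'\in(s,t]\}\big) .
\]
The number of such pairs in $(s,t]$ is $\varphi(|X\cap(s,t]|)$, so the claim follows from~\eqref{eq:pairs}.
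\end{proof}

For $\mu\in\MM$, put $M(t):=\mu((-\infty,t])$. Given a threshold $\theta\in[0,1)$, let $X_\theta$ be the set of jump points of
\[
N_\theta(t):=\lfloor M(t)+\theta\rfloor .
\]
In the situation of Example~\ref{ex:grid} and for $\theta=\frac12$, this is exactly Sum-Up Rounding.

\begin{theorem}\label{thm:envelope}
Let $\mu\in\MM$.
\begin{itemize}
\item[(i)] Every $X_\theta$ is admissible, $\int_0^1\delta_{X_\theta}\dd\theta=\mu$, and
\[
\widehat F(\mu)=\int_0^1F(u_{X_\theta})\dd\theta .
\]
\item[(ii)] The functional $\widehat F$ is the convex envelope of $F$, in the sense that $\widehat F(\mu)$ is the minimum of $\mathbb E\,F(u_X)$ over all random admissible sets $X$ with $\mathbb E\,\delta_X=\mu$.
\item[(iii)] We have $\inf_\MM\widehat F=\inf_{D(\WW)}F$. If $\mu$ minimizes $\widehat F$ over $\MM$, then $u_{X_\theta}$ is a global minimizer of~\eqref{eq:P} for every $\theta\in[0,1)$.
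\end{itemize}
\end{theorem}
\begin{proof}
The function $N_\theta$ is integer-valued, nondecreasing, and right-continuous. It vanishes on $(-\infty,0)$ and is locally constant outside the closed set $G$. For $s<t$ and $m:=\mu((s,t])$, we have
\begin{equation}\label{eq:twovalues}
N_\theta(t)-N_\theta(s)\in\{\lfloor m\rfloor,\lceil m\rceil\},\qquad
\int_0^1\big(N_\theta(t)-N_\theta(s)\big)\dd\theta=m .
\end{equation}
Since $\mu((t-w,t])\le1$, all jumps have height one, and hence $N_\theta(t)-N_\theta(s)=|X_\theta\cap(s,t]|$. As the bounds in~\eqref{eq:window} are integers, \eqref{eq:twovalues} shows that $X_\theta$ is admissible and that the mean of $\delta_{X_\theta}$ is $\mu$. Moreover, $\varphi$ is affine on $[\lfloor m\rfloor,\lceil m\rceil]$, so that
\[
\int_0^1\varphi\big(|X_\theta\cap(s,t]|\big)\dd\theta=\varphi(m)
\]
holds for all windows simultaneously. Tonelli's theorem and Lemma~\ref{lem:windows} now yield~(i).

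For any random admissible $X$ with mean $\mu$, Jensen's inequality gives $\mathbb E\,\varphi(|X\cap(s,t]|)\ge\varphi(\mu((s,t]))$, and thus $\mathbb E\,F(u_X)\ge\widehat F(\mu)$. Together with~(i), this shows~(ii).

The two infima in~(iii) agree by Lemma~\ref{lem:windows} and~(i). If $\mu$ is a minimizer, then (i) implies that $u_{X_\theta}$ is optimal for almost all $\theta$. Finally, $X_\theta$ consists of the points
\[
\min\{t\colon M(t)\ge i-\theta\},\qquad i=1,\dots,\lfloor\mu(\R)+\theta\rfloor .
\]
Both these points and their number are right-continuous in $\theta$. By~\eqref{eq:lip}, the same is true for $F(u_{X_\theta})$, so optimality holds for all $\theta\in[0,1)$.
\end{proof}

In other words, relaxing and rounding is an exact method for $D(\WW)$, provided that the relaxation uses $\widehat F$ instead of the tracking term of the averaged control.

\subsection{Finitely many start times}\label{sec:finite}

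Now let $G=\{\tau_1<\dots<\tau_N\}$ and identify $\mu$ with the vector $v\in[0,1]^N$ of its masses. Then $\MM$ is a polytope described by $O(N^2)$ inequalities. Let $\chi_i$ be the pulse starting at $\tau_i$ and write $i\prec j$ if $\tau_i+w\le\tau_j$. We set $c_i:=c(\tau_i)$ and, for $i\prec j$,
\[
H_{ij}:=(L\chi_i,L\chi_j)_{L^2(Q)},\qquad
\nu_{ij}:=H_{ij}-H_{i-1,j}-H_{i,j+1}+H_{i-1,j+1},
\]
where entries with index $0$ or $N+1$ are zero. By the proof of Lemma~\ref{lem:windows}, $\nu_{ij}$ is the $\nu$-measure of the set of windows that meet $G$ exactly in $\tau_i,\dots,\tau_j$. In particular, $\nu_{ij}\ge0$. All other windows have $\mu$-measure at most one and do not contribute to~\eqref{eq:Fhat}. Hence
\begin{equation}\label{eq:finite}
\widehat F(v)=F(0)+\sum_ic_iv_i+\sum_{i\prec j}\nu_{ij}\,\varphi(v_i+\dots+v_j),
\end{equation}
and minimizing $\widehat F$ amounts to solving
\begin{equation}\tag{LP}\label{eq:LP}
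\left\{\quad
\begin{aligned}
\text{min}\quad&\textstyle\sum_ic_iv_i+\sum_{i\prec j}\nu_{ij}z_{ij}\\
\text{s.t.}\quad&z_{ij}\ge m(v_i+\dots+v_j)-\tfrac12m(m+1)\quad\forall\,i\prec j,\ m=0,\dots,N,\\
&v\in\MM .
\end{aligned}\right.
\end{equation}
This linear program has $O(N^2)$ variables and $O(N^3)$ constraints.

\begin{theorem}\label{thm:grid}
Let $|G|=N$.
\begin{itemize}
\item[(i)] Given rational approximations of all $c_i$ and $H_{ij}$ with error at most $\varepsilon/(4N^4)$, one can compute an $\varepsilon$-optimal control in $D(\WW)$, or detect infeasibility, in time polynomial in $N$ and the encoding length of the data.
\item[(ii)] In the situation of Example~\ref{ex:grid}, discretize the state equation by the piecewise constant discontinuous Galerkin method on the same time grid and by a fixed conforming finite element space. For rational discrete data, the resulting binary quadratic program can be solved exactly in polynomial time.
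\end{itemize}
\end{theorem}
\begin{proof}
The proof of Theorem~\ref{thm:envelope} applies to every function of the form~\eqref{eq:finite} with nonnegative weights. For rational coefficients, such a function is thus minimized over the admissible sets by solving~\eqref{eq:LP} and rounding with $\theta=\frac12$.

For~(i), let $\eta$ be the error in the data. Compute the weights from the approximate data and replace negative ones by zero. Each weight then has an error of at most $4\eta$, so that~\eqref{eq:finite} changes by at most $N\eta+N^4\eta\le\varepsilon/2$.

For~(ii), it suffices to show that the weights of the discrete problem are nonnegative, since they are rational numbers that can be computed in polynomial time by time stepping. Let $\lambda_k$ and $\psi_k$ now refer to the discrete eigenfunctions, and put $q_k:=1/(1+\lambda_kh)$. In step $l\ge i$, the $k$-th coefficient of the response to $\chi_i$ is $h\psi_kq_k^{l-i+1}$. For $i<j$, this gives $H_{ij}=\sum_kA_{k,i}B_{k,j}$ with
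\[
A_{k,i}:=\frac{h^3\psi_k^2\,q_k^{2-i}}{1-q_k^2},\qquad B_{k,j}:=q_k^{\,j}-q_k^{2N+2-j}.
\]
Here $B_{k,N+1}=0$, and we redefine $A_{k,0}:=0$. Then
\[
\nu_{ij}=\sum_k(A_{k,i}-A_{k,i-1})(B_{k,j}-B_{k,j+1})\ge0 . \qedhere
\]
\end{proof}

In the variables $v_1+\dots+v_j$, problem~\eqref{eq:LP} is a dual network flow problem with convex costs, so that combinatorial algorithms~\cite{AHO03} may be used instead of linear programming.

\section{Switching point constraints}\label{sec:cut}

We next consider $D(P,w)$. The polytope $P$ need not contain any point of a given grid. We therefore optimize over the grid cells that meet $P$ and recover a feasible point afterwards. Assume that $T$ is rational. For a positive integer $M$ and $\delta:=T/M$, define
\[
\pi(x):=\big(\lfloor\min\{x_i,T\}/\delta\rfloor\big)_{i=1}^n\in\{0,\dots,M\}^n .
\]
This map commutes with componentwise minima and maxima. It also preserves the order of the coordinates, so that $u_{\delta k}$ is a binary control for all $k\in\pi(P)$. An \emph{implication} is a condition of the form ``$k_i\ge p\Rightarrow k_j\ge q$'' with $0\le p\le M$ and $0\le q\le M+1$.

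\begin{lemma}\label{lem:implications}
In time polynomial in $M$ and the encoding length of $P$ and $T$, one can compute a system of implications whose set of solutions in $\{0,\dots,M\}^n$ is $\pi(P)$. Given $k\in\pi(P)$, a point $x\in P$ with $\pi(x)=k$ can be computed within the same bound.
\end{lemma}
\begin{proof}
The solution set of a monotone inequality is closed under componentwise minima and maxima. Hence each polytope $P\cap\{x_i\ge p\delta\}$ is either empty or has a least element $x^{i,p}$, which is found by minimizing the sum of the coordinates. In the first case, we forbid $k_i\ge p$, using $q=M+1$. In the second case, we require that $k_i\ge p$ implies $k\ge\pi(x^{i,p})$.

All elements of $\pi(P)$ satisfy these conditions. Conversely, if $k$ satisfies them, then the componentwise maximum $x$ of $x^{1,k_1},\dots,x^{n,k_n}$ belongs to $P$. Since $\pi(x^{i,k_i})\le k$, with equality in coordinate $i$, we obtain $\pi(x)=k$.
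\end{proof}

\begin{lemma}\label{lem:cut}
The minimization of $F(u_{\delta k})$ over $k\in\pi(P)$ is a minimum cut problem in a network with $nM+2$ nodes.
\end{lemma}
\begin{proof}
Let $z_{ip}:=1$ if $k_i\ge p$ and $z_{ip}:=0$ otherwise. Every function of a single coordinate $k_i$ is affine in $z$. For $i<j$ and $p\le q$, let $\Gamma_{ij}(p,q)$ be the term $(L\chi_i,L\chi_j)_{L^2(Q)}$ of~\eqref{eq:pairs} for $k_i=p$ and $k_j=q$. By Lemma~\ref{lem:product}, it is a sum of products of a nondecreasing function of $p$ and a nonincreasing function of $q$, and it vanishes for $q=M$. For $1\le p<q\le M$, we thus have
\[
\gamma_{ij}(p,q):=\Gamma_{ij}(p,q-1)-\Gamma_{ij}(p-1,q-1)-\Gamma_{ij}(p,q)+\Gamma_{ij}(p-1,q)\ge0 .
\]
Since $k_i\le k_j$, telescoping gives
\[
\Gamma_{ij}(k_i,k_j)=\Gamma_{ij}(0,k_j)+\sum_{1\le p<q\le M}\gamma_{ij}(p,q)\,z_{ip}(1-z_{jq}) .
\]
Consequently, for suitable coefficients $d_{ip}$,
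\[
F(u_{\delta k})=\text{const}+\sum_{i,p}d_{ip}z_{ip}+\sum_{i<j}\sum_{p<q}\gamma_{ij}(p,q)\,z_{ip}(1-z_{jq}) .
\]

Introduce a node $(i,p)$ for $1\le p\le M$, and identify all $(i,0)$ with the source and all $(i,M+1)$ with the sink. Add an arc from $(i,p)$ to $(j,q)$ of capacity $\gamma_{ij}(p,q)$. Add an arc of capacity $|d_{ip}|$ from $(i,p)$ to the sink if $d_{ip}>0$, and from the source to $(i,p)$ otherwise. Finally, add arcs of infinite capacity from $(i,p+1)$ to $(i,p)$, and from $(i,p)$ to $(j,q)$ for each implication of Lemma~\ref{lem:implications}. The source sides of the finite cuts are then exactly the sets $\{(i,p)\colon p\le k_i\}$ with $k\in\pi(P)$, and their capacities equal $F(u_{\delta k})$ up to a common constant.
\end{proof}

\begin{theorem}\label{thm:cut}
Let $\varepsilon>0$ and let $M\ge4nT\Lambda/\varepsilon$ be a positive integer. From $O(nM)$ solutions of the state equation and their inner products, one can compute in polynomial time a control $u\in D(P,w)$ and a number $B$ with
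\[
B\le\min_{D(P,w)}F\le F(u)\le B+\varepsilon .
\]
\end{theorem}
\begin{proof}
When passing from $u_x$ to $u_{\delta\pi(x)}$, each pulse either remains void or moves by less than $\delta$. By~\eqref{eq:lip}, the objective changes by at most $2n\delta\Lambda\le\varepsilon/2$. Compute a minimizer $k$ by Lemma~\ref{lem:cut} and a point $x\in P$ with $\pi(x)=k$ by Lemma~\ref{lem:implications}. Then $u:=u_x$ and $B:=F(u_{\delta k})-\varepsilon/2$ are as required. The capacities only involve $S0-\yd$ and the responses to single pulses.
\end{proof}

The network has $O(n^2M^2)$ arcs. At the cost of doubling $\varepsilon$, it thus suffices to know nonnegative approximations of the capacities with an error of $\varepsilon/\poly(n,M)$.

\section{Semilinear state equations}\label{sec:semi}

The preceding results rest on an explicit formula for the kernel, but tractability is stable under nonlinear perturbations, uniformly in the grid and in the number of switchings. In this section only, let $F$ be the tracking term for the state equation
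\[
\partial_ty-\Delta y+f(y)=u(t)\,\psi(x),
\]
with the same initial and boundary conditions. We assume $f\in C^2(\R)$, $f(0)=0$, $f'\ge0$, and $0\ne\psi\in H_0^1(\Omega)$, and that $\psi$, $\Delta\psi$, $y_0$, and $\yd$ are bounded. For $0\le u\le1$, the maximum principle gives $|y|\le R:=\|y_0\|_\infty+T\|\psi\|_\infty$. Put
\[
\eta:=\max_{|r|\le R}\big(|f'(r)|+|f''(r)|\big),\qquad
\kappa:=\tfrac12\sum_k\psi_k^2\lambda_ke^{-\lambda_kT}>0 .
\]
For binary controls $u,v$ with primitives $U,V$ vanishing at zero, let $u\wedge v$ and $u\vee v$ denote the derivatives of $\min\{U,V\}$ and $\max\{U,V\}$. They are again binary almost everywhere.

\begin{theorem}\label{thm:semi}
There is a constant $C$, depending only on upper bounds for $T$, $\eta$, $|\Omega|$, and the $L^\infty$-norms of $\psi$, $\Delta\psi$, $y_0$, and $\yd$, with the following property. If $C\eta T\le\kappa$, then all binary controls $u,v$ satisfy
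\[
F(u\wedge v)+F(u\vee v)\le F(u)+F(v) .
\]
\end{theorem}
\begin{proof}
The proof compares the second derivative of $F$ with that of the linear problem. It can be found in Appendix~\ref{app:semi}.
\end{proof}

The condition holds for any $T$ if $\eta$ is small, and for any $f$ if $T$ is small.

\begin{corollary}
Assume $C\eta T\le\kappa$ and that $F$ can be evaluated exactly. Then the problem of Example~\ref{ex:grid} can be solved exactly with $\poly(N)$ evaluations of $F$, and an $\varepsilon$-optimal control in $D(P,w)$ can be found with $\poly(n,1/\varepsilon)$ evaluations. The number of further arithmetic operations is polynomial as well.
\end{corollary}
\begin{proof}
On the grid, encode $u$ by $k_j:=u_1+\dots+u_j$. The feasible vectors $k$ are defined by bounds on coordinates and on their differences, and hence by implications. The function $U-V$ takes values in $h\Z$ at the grid points and has slope $0$ or $\pm1$ in each cell, so it does not change sign inside a cell. Componentwise minima and maxima therefore correspond to $\wedge$ and $\vee$.

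For $D(P,w)$, use the vectors $k\in\pi(P)$. The primitive of the $i$-th pulse is the projection of $U(t)-(w_1+\dots+w_{i-1})$ to $[0,w_i]$, which is a nondecreasing function of $U(t)$. Hence choosing the earlier of two positions for each pulse gives $u\vee v$, and choosing the later one gives $u\wedge v$.

In both cases, $F$ is a submodular function on a family of sets $\{(i,p)\colon p\le k_i\}$ that is closed under union and intersection and is given by implications. Such a function can be minimized with polynomially many evaluations and arithmetic operations~\cite{S00}. The proof of Theorem~\ref{thm:cut} carries over, since the bound on the adjoint state in Appendix~\ref{app:semi} yields~\eqref{eq:lip} with a different constant.
\end{proof}

\section{NP-hardness on equidistant grids}\label{sec:hard}

We return to the linear equation and fix an input format. In an \emph{explicit instance}, we have $\Omega=(0,\pi)$, $T=1$, and $y_0=0$, so that $\lambda_k=k^2$. The number $N$ of grid cells is given in unary and the tolerance $\varepsilon>0$ in binary. The functions $\psi$ and $\yd$ are finite linear combinations of the $e_k$, whose coefficients are rational numbers and rational step functions on the grid, respectively. The task is to find an $\varepsilon$-optimal control among the feasible binary controls on the grid. For these controls, \eqref{eq:pairs} reads
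\begin{equation}\label{eq:qubo}
F(u)=F(0)+\sum_ic_iu_i+\sum_{i<i'}H_{ii'}u_iu_{i'} .
\end{equation}
All coefficients are rational linear combinations of numbers $e^{-r}$ with rational $r\ge0$, so Theorem~\ref{thm:grid}\,(i) yields

\begin{corollary}\label{cor:explicit}
Explicit instances with one switch and arbitrary window constraints can be solved in polynomial time.
\end{corollary}

The aim of this section is the following counterpart.

\begin{theorem}\label{thm:hard}
Solving explicit instances is NP-hard in each of the following cases:
\begin{itemize}
\item[(i)] one switch and $D=D(\sigma)$, where $\sigma$ is part of the input;
\item[(ii)] one switch and $D=D(s)$ with $s=m/N$, for any fixed integer $m\ge2$;
\item[(iii)] two switches, with right-hand side $u^1\psi^1+u^2\psi^2$, and no constraints.
\end{itemize}
\end{theorem}

The difficulty is that the matrix $H$ cannot be chosen freely. By~\eqref{eq:kernel}, the mode $k$ contributes
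\begin{equation}\label{eq:mode}
\beta\,\big(q^{\,i'-i}-q^{2N+1-i-i'}\big),\qquad
q:=e^{-k^2/N},\quad\beta:=\frac{\psi_k^2(1-q)^2}{2k^6q},
\end{equation}
to $H_{ii'}$. We can prescribe its \emph{weight} $\beta$, but only to a nonnegative value. To produce interactions of both signs, we represent each binary variable by a choice between two long switching patterns whose difference responds to the modes with alternating signs. We identify a sequence $(r_0,\dots,r_{\ell-1})$ with the polynomial $r(z)=\sum_ir_iz^i$.

\begin{lemma}\label{lem:pattern}
Fix blocks $b^+,b^-\in\{-1,0,1\}^p$ with $b^\pm(1)=\pm1$. For $d\ge2$, put $\gamma:=(10pd^2)^{-2}$ and $q_j:=e^{-\gamma j^2}$. In time $\poly(d)$, one can compute a concatenation $r$ of copies of $b^+$ and $b^-$ such that
\[
(-1)^j\,r(q_j)\ge\tfrac14\,3^{-2d^4}\quad\text{and}\quad r(1/q_j)\ge\tfrac12\qquad\text{for }j=1,\dots,d .
\]
\end{lemma}
\begin{proof}
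See Appendix~\ref{app:pattern}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $E$ be the edge set of a graph on $\{1,\dots,n\}$, $n\ge2$. The minimum of
\[
\Phi(x):=\sum_{ab\in E}x_ax_b-\sum_ax_a
\]
over $\{0,1\}^n$ is the negative of the stability number, so it is NP-hard to find a minimizer. All real numbers constructed below are bounded by $2^{\poly(n)}$ and can be computed to polynomially many bits in polynomial time. We first treat (i) and (ii) together, with $m:=2$ in case~(i).

\emph{Step 1: Canonical controls.} Apply Lemma~\ref{lem:pattern} with $d:=\binom n2+1$ and
\[
b^+:=(\underbrace{1,\dots,1}_{m+1},0,\underbrace{-1,\dots,-1}_{m},0),\qquad
b^-:=(\underbrace{1,\dots,1}_{m},0,\underbrace{-1,\dots,-1}_{m+1},0) .
\]
Let $\ell$ be the length of $r$. For $a=1,\dots,n$, place a copy of $r$ on the cells $o_a+1,\dots,o_a+\ell$, where $o_a:=\ell(a+2na^2)$. The copies are at least $\ell$ cells apart and lie within the first $N_0:=o_n+\ell$ cells. The differences $o_b-o_a$, $a<b$, are pairwise distinct, since they determine $b-a$ and $b^2-a^2$.

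A \emph{slot} is a maximal run of nonzero entries in one of the copies. We call a control \emph{regular} if it is constant on each slot and zero elsewhere. A regular control is \emph{canonical} if it takes different values on any two consecutive slots of the same copy. The canonical controls are thus the controls $u^x$, $x\in\{0,1\}^n$, that switch on the positive slots of copy $a$ if $x_a=1$ and its negative slots otherwise. On copy $a$, the control $u^x$ equals a fixed sequence plus $x_ar$, and its first entry is $x_a$.

\emph{Step 2: Encoding the graph.} Consider the $(d-1)\times d$ matrix $V=(q_j^{\,o_b-o_a})$, with rows indexed by the pairs $a<b$. Let $\Delta_j$ be the minor omitting column $j$. Up to a common sign, $\Delta_j$ is the product of a Vandermonde determinant and a Schur polynomial in the remaining $q_i$. A Schur polynomial is nonzero and has nonnegative integer coefficients. Hence all $\Delta_j$ have the same sign and satisfy $|\Delta_j|\ge2^{-\poly(n)}$. Moreover, the vector $((-1)^j|\Delta_j|)_j$ lies in the kernel of $V$.

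Solve the linear system with matrix $V$ whose right-hand side is the incidence vector of $E$. After adding a large multiple of the kernel vector, the solution $\omega$ satisfies $(-1)^j\omega_j\ge1$ for all $j$. The numbers $\beta_j:=\omega_j/(r(q_j)\,r(1/q_j))$ are then positive, and
\begin{equation}\label{eq:edges}
\sum_{j=1}^d\beta_j\,r(q_j)\,r(1/q_j)\,q_j^{\,o_b-o_a}=
\begin{cases}1,&ab\in E,\\0,&ab\notin E.\end{cases}
\end{equation}

Choose $N:=k_0^2/\gamma>N_0$ for an integer $k_0$, and give the mode $k_0j$ the weight $\beta_j$ for $j=1,\dots,d$. The value of $q$ for this mode is $q_j$. On regular controls, the terms $q^{2N+1-i-i'}$ in~\eqref{eq:mode} contribute at most $N_0^2e^{-2\gamma(N-N_0)}\sum_j\beta_j$ to~\eqref{eq:qubo} in absolute value. This is at most $\frac1{16}$ for some $k_0=\poly(n)$, which we now fix. Evaluated at $u^x$, the terms $q^{\,i'-i}$ give a multilinear quadratic polynomial in $x$, in which the coefficient of $x_ax_b$ is the left-hand side of~\eqref{eq:edges}. By adding a suitable affine function of $u$ to the pair terms of these $d$ modes, we thus obtain a function $F_1$ with
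\[
|F_1(u^x)-\Phi(x)|\le\tfrac1{16}\qquad\text{for all }x\in\{0,1\}^n .
\]
Let $B_1$ be an upper bound for $|F_1|$ on $\{0,1\}^N$.

\emph{Step 3: Enforcing alternation.} Put $\Theta:=4B_1+4$. Choose a further mode $k_*>k_0d$ of polynomial size such that $q_*:=e^{-k_*^2/N}$ satisfies $\Theta N^2q_*\le\frac1{16}$, and give it the weight $\Theta/q_*^2$. Let $u$ be regular. For two cells of the same slot, we have $u_iu_{i'}=u_i$, so these pairs contribute a linear function. Cells of different slots have distance at least two, with equality exactly for the two facing cells of consecutive slots of one copy. Up to an error of $\frac1{16}$, these pairs contribute $\Theta\sum zz'$, where $z,z'$ run over the values of $u$ on such consecutive slots.

Now $zz'+\frac12(1-z-z')$ equals $\frac12$ if $z=z'$ and $0$ otherwise. By adding an affine function to the pair terms of the mode $k_*$, we hence obtain a function $F_2$ with $|F_2|\le\frac1{16}$ on canonical controls and $F_2\ge2B_1+2-\frac1{16}$ on all other regular controls. Let $B_2$ be an upper bound for $|F_1+F_2|$ on $\{0,1\}^N$.

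\emph{Step 4: Enforcing regularity.} This is the only step that uses the switching constraint. In case~(i), let $\sigma$ be the number of slots and define
\[
\rho_0(u):=\sigma-\sum_{\text{slots}}\big(u_{\text{first}}+u_{\text{last}}\big),
\]
where the indices refer to the cells of the slot. If $u$ vanishes outside the slots, then its number of switchings is the above sum plus the number of switchings in the interior of slots. For $u\in D(\sigma)$, the latter number is thus at most $\rho_0(u)$.

In case~(ii), define
\[
\rho_0(u):=\sum_{\text{slots of length }m+1}\big(2u_{\text{second}}-u_{\text{first}}-u_{\text{last}}\big).
\]
If $u\in D(s)$ vanishes outside the slots, then it is constant on the slots of length $m$. On a slot of length $m+1$, it is either constant, in which case the summand is $0$, or it is off in exactly one of the two end cells and nowhere else, in which case the summand is $1$.

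In both cases, all canonical controls are feasible, and $\rho_0\ge-2N$ on $\{0,1\}^N$. Let $\rho(u)$ be $\rho_0(u)$ plus $3N$ times the sum of $u_i$ over all cells outside the slots. The affine function $\rho$ vanishes on canonical controls, is nonnegative on feasible controls, and is at least one on feasible controls that are not regular. Define
\[
\widetilde F:=F_1+F_2+(2B_2+2)\,\rho .
\]
Then $|\widetilde F(u^x)-\Phi(x)|\le\frac18$, and every feasible control that is not canonical is worse than every canonical control by more than one.

\emph{Step 5: The desired state.} The pair terms of $\widetilde F$ are those of~\eqref{eq:qubo} for the chosen weights. It remains to realize its linear terms. We have
\[
c_i=\tfrac12\|L\chi_i\|_{L^2(Q)}^2-(L\chi_i,\yd)_{L^2(Q)} .
\]
Let $k$ be one of the modes used and let $\yd=\sum_{i'}d_{i'}\chi_{i'}e_k$. The matrix with entries $(L\chi_i,\chi_{i'}e_k)_{L^2(Q)}$ is triangular, and its diagonal entries have absolute value at least $2^{-\poly(n)}$. We can thus solve for the values $d_{i'}$. After rounding $\psi$ and $\yd$ to polynomially many bits, $F$ agrees with $\widetilde F$ up to a constant and an error of $\frac1{16}$. Every $\frac14$-optimal control is then some $u^x$ with $\Phi(x)\le\min\Phi+\frac14+\frac38$. Since $\Phi$ is integer-valued, $x$ minimizes $\Phi$. This proves (i) and~(ii).

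\emph{Step 6: Two switches.} Use the blocks $b^\pm:=(\pm1)$ and the offsets of Step~1. Let $\psi'$ consist of the $d$ modes of Step~2, and let $\psi''$ consist of the mode $k_*$ of Step~3, now with weight $\Theta/q_*$. Set $\psi^1:=\psi''+\psi'$ and $\psi^2:=\psi''-\psi'$. The modes of $\psi'$ are then driven by $u^1-u^2$, and the mode $k_*$ is driven by $z:=u^1+u^2$.

In the cell carrying $r_i$, permit only the first switch if $r_i=(-1)^i$, and only the second switch otherwise. Outside the copies, permit neither. Call a control regular if it uses only permitted switches, and let $\rho$ be the sum of all entries that are not permitted. On regular controls, $z$ is binary and $(u^1-u^2)^2=z$, so that all diagonal terms of the objective are linear.

Step~3, applied to neighboring cells instead of consecutive slots, forces $z$ to alternate on each copy. On copy $a$, we then have $z_i=x_a$ for even $i$ and $z_i=1-x_a$ for odd $i$. Hence $u^1-u^2=((-1)^ir_iz_i)_i$ equals a fixed sequence plus $x_ar$, and Step~2 applies. In Step~5, we use one mode of $\psi'$ together with $k_*$ to prescribe the linear terms in $u^1-u^2$ and $u^1+u^2$ independently. The conclusion is the same.
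\end{proof}

In this reduction, $\psi$ is part of the input, and the data are exponentially large compared with $\varepsilon$. Unless $\mathrm P=\mathrm{NP}$, Theorem~\ref{thm:hard} thus excludes an analogue of Corollary~\ref{cor:explicit}, whose running time is polynomial in $\log(1/\varepsilon)$. It makes no statement about a fixed form function or about running times polynomial in $1/\varepsilon$ for bounded data.

\appendix

\section{Remaining proofs}

\subsection{Submodularity for semilinear equations}\label{app:semi}

We prove Theorem~\ref{thm:semi}. Throughout, $C$ denotes constants with the dependence stated there. Put $W_1:=(U-V)^+$, $W_2:=(V-U)^+$, and $m_i:=\|W_i\|_{L^1(0,T)}$. Then $W_i\ge0$, $W_i(0)=0$, and $W_1W_2=0$. By the implicit function theorem, applied to the variation of constants formula, the state is a $C^2$ function of the control from $L^\infty(0,T)$ to $L^\infty(Q)$; compare~\cite[Chapter~5]{T10}. Hence
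\[
F(u\wedge v)+F(u\vee v)-F(u)-F(v)
=\int_0^1\!\!\int_0^1F''\big((u\wedge v)+\theta_1W_1'+\theta_2W_2'\big)[W_1',W_2']\dd\theta_1\dd\theta_2 .
\]
The argument of $F''$ is a convex combination of the four binary controls on the left. Let $y$ be its state and put $a:=f'(y)\in[0,\eta]$. The integrand equals
\begin{equation}\label{eq:second}
\int_Q\big(1-p\,f''(y)\big)\,z_1z_2 ,
\end{equation}
where, with homogeneous Dirichlet conditions,
\[
\partial_tz_i-\Delta z_i+az_i=W_i'\psi,\quad z_i(0)=0,\qquad
-\partial_tp-\Delta p+ap=y-\yd,\quad p(T)=0 .
\]
By the maximum principle, $\|p\|_\infty\le CT$. We show that~\eqref{eq:second} is nonpositive.

Write $z_i=W_i\psi+\xi_i$ and $z_i^0:=LW_i'=W_i\psi+\xi_i^0$. Then
\[
\partial_t\xi_i-\Delta\xi_i+a\xi_i=W_i\,(\Delta\psi-a\psi),\qquad\xi_i(0)=0,
\]
and $\xi_i^0$ solves the same problem with $a=0$. Thus $\|\xi_i\|_\infty+\|\xi_i^0\|_\infty\le Cm_i$. Since $W_1W_2=0$, we obtain $\int_Q|z_1z_2|\le Cm_1m_2$ and therefore
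\begin{equation}\label{eq:est1}
\Big|\int_Qp\,f''(y)\,z_1z_2\Big|\le C\eta T\,m_1m_2 .
\end{equation}

The $k$-th coefficient of $z_i^0(t)$ is $\psi_k\big(W_i(t)-\lambda_k\int_0^te^{-\lambda_k(t-s)}W_i(s)\dd s\big)$. Multiplying out and using $W_1W_2=0$ again, we find
\begin{equation}\label{eq:est2}
\begin{aligned}
\int_Qz_1^0z_2^0&=-\sum_k\frac{\psi_k^2\lambda_k}2\int_0^T\!\!\int_0^T\big(e^{-\lambda_k|t-s|}+e^{-\lambda_k(2T-s-t)}\big)W_1(s)W_2(t)\dd s\dd t\\
&\le-\kappa\,m_1m_2 .
\end{aligned}
\end{equation}

The difference $d_i:=z_i-z_i^0$ solves $\partial_td_i-\Delta d_i=-az_i$ with $d_i(0)=0$. As $\int_0^T\|z_i(t)\|_\infty\dd t\le Cm_i$, we have $\|d_i\|_\infty\le C\eta m_i$. Moreover, with inner products in $L^2(\Omega)$,
\[
(d_i(t),\psi)=-\int_0^t\Big[W_i\,(a\psi,\psi)+(a\xi_i,\psi)+\big(az_i,\,e^{(t-s)\Delta}\psi-\psi\big)\Big]\dd s\le C\eta T\,m_i ,
\]
because the first term in brackets is nonnegative and $\|e^{\tau\Delta}\psi-\psi\|_\infty\le\tau\|\Delta\psi\|_\infty$. Consequently,
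\begin{equation}\label{eq:est3}
\int_Q\big(z_1z_2-z_1^0z_2^0\big)=\int_Q\big(W_1\psi\,d_2+W_2\psi\,d_1+d_1\xi_2+\xi_1^0d_2\big)\le C\eta T\,m_1m_2 .
\end{equation}
By \eqref{eq:est1}--\eqref{eq:est3}, the expression~\eqref{eq:second} is at most $(C\eta T-\kappa)\,m_1m_2\le0$.\qed

\subsection{Patterns with alternating responses}\label{app:pattern}

We prove Lemma~\ref{lem:pattern}. The idea, taken from~\cite{G03,JN24}, is to choose the blocks greedily and to distribute each rounding error over later positions in a way that the given exponentials cannot detect.

In order to compute with rational numbers, we first replace $\gamma$ by some $\tilde\gamma\in[\gamma/2,\gamma]$ for which $e^{-\tilde\gamma}$ is rational, and we put $\tilde q_j:=e^{-\tilde\gamma j^2}$. Let $\mathcal E$ be the space of all functions $g(t)=\sum_{j=1}^dg_j\tilde q_j^{\,t}$, equipped with the supremum norm on $[0,\infty)$. Each $g\in\mathcal E$ is a polynomial of degree at most $d^2$ in the variable $e^{-\tilde\gamma t}\in[0,1]$. By Markov's inequality, differentiating such a polynomial increases its maximum norm on $[0,1]$ by a factor of at most $2d^4$.

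Put $J:=\gamma^{-2}$. Every point of $[0,1]$ has distance at most $\gamma p$ from one of the points $e^{-\tilde\gamma pt}$, $t=1,\dots,J$. Since $2d^4\gamma p\le\frac1{50}$, Markov's inequality yields
\begin{equation}\label{eq:markov}
\|g\|\le\tfrac{50}{49}\max_{t=1,\dots,J}|g(pt)|,\qquad
|g(i)-g(0)|\le2d^4\gamma\,i\,\|g\|,\qquad
\sum_j|g_j|\le e^{2d^4}\|g\| .
\end{equation}
The last estimate follows by applying it repeatedly to bound the Taylor coefficients at zero.

By the first estimate and the Hahn--Banach theorem, every linear functional on $\mathcal E$ of norm at most $c$ can be written as $g\mapsto\sum_{t=1}^Jh_t\,g(pt)$ with $\sum_t|h_t|\le\frac{50}{49}c$. We apply this to the functionals
\[
g(0),\qquad\sum_{i=0}^{p-1}b_i^\pm\big(g(i)-g(0)\big),\qquad\delta\sum_j(-1)^jg_j ,
\]
where $\delta:=\frac12\,3^{-2d^4}$. By~\eqref{eq:markov}, their norms are at most $1$, $\frac1{100}$, and $\frac12$, respectively. We obtain sequences $h$, $k^\pm$, and $y$, supported in $\{1,\dots,J\}$, with
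\[
\|h\|_1\le\tfrac{50}{49},\qquad\|k^\pm\|_1\le\tfrac1{98},\qquad\|y\|_1\le\tfrac{25}{49},
\]
such that, for $z=\tilde q_j^{\,p}$ and $j=1,\dots,d$,
\begin{equation}\label{eq:filters}
h(z)=1,\qquad k^\pm(z)=b^\pm(\tilde q_j)\mp1,\qquad y(z)=(-1)^j\delta .
\end{equation}
Rational sequences with these properties can be found by linear programming.

For $t=0,1,2,\dots$, define recursively
\[
w_t:=y_t+\sum_{i=1}^t\big(h_iv_{t-i}-k_i^{\,s_{t-i}}\big),\qquad
s_t:=\begin{cases}+1,&w_t\ge0,\\-1,&w_t<0,\end{cases}\qquad v_t:=w_t-s_t .
\]
If $|v_i|\le1$ for all $i<t$, then $|w_t|\le\frac{25}{49}+\frac{50}{49}+\frac1{49}<2$ and thus $|v_t|\le1$. All sequences are therefore bounded. Multiplying the recursion by $z^t$, summing over $t$, and using~\eqref{eq:filters}, we get
\[
\sum_t(v_t+s_t)z^t=(-1)^j\delta+\sum_tv_tz^t-\sum_t\big(b^{s_t}(\tilde q_j)-s_t\big)z^t ,
\]
that is,
\begin{equation}\label{eq:series}
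\sum_{t=0}^\infty b^{s_t}(\tilde q_j)\,\tilde q_j^{\,pt}=(-1)^j\delta .
\end{equation}

Choose $t_0=\poly(d)$ with $2p\sum_{t\ge t_0}e^{-\gamma pt/2}\le\delta/4$. Let $r$ consist of the blocks $b^{s_0},\dots,b^{s_{t_0-1}}$, followed by $2t_0$ copies of $b^+$. Then $r(\tilde q_j)$ differs from~\eqref{eq:series} by at most $\delta/4$. The number $t_0$ does not depend on $\tilde\gamma$, and $x\mapsto r(x^{j^2})$ has a Lipschitz constant $\poly(d)$ on $[0,1]$. It thus suffices to let $e^{-\tilde\gamma}$ approximate $e^{-\gamma}$ to $\poly(d)$ bits in order to guarantee $(-1)^jr(q_j)\ge\delta/2$. With this choice, the linear programs and the first $t_0$ steps of the recursion take polynomial time in exact arithmetic.

Finally, $|b^\pm(1/q_j)\mp1|\le p\,(e^{\gamma d^2p}-1)\le\frac1{10}$. In $r(1/q_j)$, each of the first $t_0$ blocks therefore contributes at least $-\frac{11}{10}q_j^{-pt_0}$, and each of the remaining $2t_0$ blocks contributes at least $\frac9{10}q_j^{-pt_0}$. Hence $r(1/q_j)\ge\frac12$.\qed

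\small
\begin{thebibliography}{99}

\bibitem{AHO03} R.~K. Ahuja, D.~S. Hochbaum, and J.~B. Orlin, \emph{Solving the convex cost integer dual network flow problem}, Management Sci., 49 (2003), pp.~950--964.

\bibitem{AGH00} E.~Altman, B.~Gaujal, and A.~Hordijk, \emph{Multimodularity, convexity, and optimization properties}, Math. Oper. Res., 25 (2000), pp.~324--347.

\bibitem{B25} C.~Buchheim, \emph{Extended formulations for binary optimal control problems}, Math. Program., 213 (2025), pp.~1039--1062.

\bibitem{partI} C.~Buchheim, A.~Gr\"utering, and C.~Meyer, \emph{Parabolic optimal control problems with combinatorial switching constraints, Part~I: Convex relaxations}, arXiv:2203.07121.

\bibitem{partII} C.~Buchheim, A.~Gr\"utering, and C.~Meyer, \emph{Parabolic optimal control problems with combinatorial switching constraints, Part~II: Outer approximation algorithm}, arXiv:2204.07008.

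\bibitem{partIII} C.~Buchheim, A.~Gr\"utering, and C.~Meyer, \emph{Parabolic optimal control problems with combinatorial switching constraints, Part~III: Branch-and-bound algorithm}, arXiv:2401.10018.

\bibitem{BKM18} C.~Buchheim, R.~Kuhlmann, and C.~Meyer, \emph{Combinatorial optimal control of semilinear elliptic PDEs}, Comput. Optim. Appl., 70 (2018), pp.~641--675.

\bibitem{CDD15} M.~Colombo, L.~De~Pascale, and S.~Di~Marino, \emph{Multimarginal optimal transport maps for one-dimensional repulsive costs}, Canad. J. Math., 67 (2015), pp.~350--368.

\bibitem{DLN22} S.~Di~Marino, M.~Lewin, and L.~Nenna, \emph{Grand-canonical optimal transport}, arXiv:2201.06859.

\bibitem{G03} C.~S. G\"unt\"urk, \emph{One-bit sigma-delta quantization with exponential accuracy}, Comm. Pure Appl. Math., 56 (2003), pp.~1608--1630.

\bibitem{H85} B.~Hajek, \emph{Extremal splittings of point processes}, Math. Oper. Res., 10 (1985), pp.~543--556.

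\bibitem{HS13} F.~M. Hante and S.~Sager, \emph{Relaxation methods for mixed-integer optimal control of partial differential equations}, Comput. Optim. Appl., 55 (2013), pp.~197--225.

\bibitem{HN94} D.~S. Hochbaum and J.~Naor, \emph{Simple and fast algorithms for linear and integer programs with two variables per inequality}, SIAM J. Comput., 23 (1994), pp.~1179--1192.

\bibitem{H78} J.~Hubbard, \emph{Generalized Wigner lattices in one dimension and some applications to tetracyanoquinodimethane (TCNQ) salts}, Phys. Rev. B, 17 (1978), pp.~494--505.

\bibitem{I03} H.~Ishikawa, \emph{Exact optimization for Markov random fields with convex priors}, IEEE Trans. Pattern Anal. Mach. Intell., 25 (2003), pp.~1333--1336.

\bibitem{JN24} M.~Jacob and F.~Nazarov, \emph{The Newman algorithm for constructing polynomials with restricted coefficients and many real roots}, preprint, 2024.

\bibitem{MGC14} R.~G. McKilliam, A.~Grant, and I.~V.~L. Clarkson, \emph{Finding a closest point in a lattice of Voronoi's first kind}, SIAM J. Discrete Math., 28 (2014), pp.~1405--1422.

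\bibitem{M05} K.~Murota, \emph{Note on multimodularity and L-convexity}, Math. Oper. Res., 30 (2005), pp.~658--661.

\bibitem{SBD12} S.~Sager, H.~G. Bock, and M.~Diehl, \emph{The integer approximation error in mixed-integer optimal control}, Math. Program., 133 (2012), pp.~1--23.

\bibitem{SJK11} S.~Sager, M.~Jung, and C.~Kirches, \emph{Combinatorial integral approximation}, Math. Methods Oper. Res., 73 (2011), pp.~363--380.

\bibitem{SF06} D.~Schlesinger and B.~Flach, \emph{Transforming an arbitrary minsum problem into a binary one}, technical report, TU Dresden, 2006.

\bibitem{S00} A.~Schrijver, \emph{A combinatorial algorithm minimizing submodular functions in strongly polynomial time}, J. Combin. Theory Ser. B, 80 (2000), pp.~346--355.

\bibitem{T10} F.~Tr\"oltzsch, \emph{Optimal Control of Partial Differential Equations}, American Mathematical Society, 2010.

\bibitem{ZRS21} C.~Zeile, N.~Robuschi, and S.~Sager, \emph{Mixed-integer optimal control under minimum dwell time constraints}, Math. Program., 188 (2021), pp.~653--694.

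\end{thebibliography}
\end{document}
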